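# A Counterexample and a New Upper Bound for the Orthogonal Prison Yard Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *prison yard problem* asks for guards at the vertices of a polygon who together see both its interior and its exterior. For orthogonal polygons with $n$ vertices, Hoffmann and Kriegel placed the worst-case number of guards between $5n/16$ and $5n/12$, up to additive constants. They conjectured that the smaller value is correct. We disprove this conjecture with monotone orthogonal polygons that need $7\lfloor (n-4)/22\rfloor$ guards. We also show that $\lfloor (7n+24)/18\rfloor$ guards always suffice.

## 1 Background

In the prison yard problem, the boundary of a simple polygon is an opaque wall. Guards stand on its vertices and must watch the ground on both sides of it. Füredi and Kleitman [2] solved the problem for general polygons: $\lceil n/2\rceil$ guards always suffice, and convex polygons need that many.

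The problem has remained open for *orthogonal* polygons, whose edges are horizontal and vertical. Let $g(n)$ be the largest number of guards needed by such a polygon with $n$ vertices. O'Rourke [7] proved that $g(n)\le 7n/16+O(1)$. In 1993, Hoffmann and Kriegel [3] showed that

$$\frac{5n}{16}-O(1)\ \le\ g(n)\ \le\ \frac{5n}{12}+O(1).$$

Michael and Pinciu [6] later refined the additive term of the upper bound. To our knowledge, neither coefficient has been improved.

Hoffmann and Kriegel also proved that $5n/16+O(1)$ guards suffice for *orthoconvex* polygons, which are monotone in both axis directions. They conjectured that this bound holds for all orthogonal polygons (see also Urrutia's survey [9]). We show that it already fails for polygons that are monotone in one axis direction, and we lower the general upper bound:

$$7\left\lfloor\frac{n-4}{22}\right\rfloor\ \le\ g(n)\ \le\ \left\lfloor\frac{7n+24}{18}\right\rfloor .$$

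Section 2 fixes terminology and describes the decomposition that we use. It also identifies the obstacles to coloring this decomposition, which we call *rings*. Section 3 shows how to repair a coloring at its rings, and Section 4 counts the repairs to obtain the upper bound. Section 5, which depends only on Section 2.1, gives the counterexample. Section 6 states what remains open.

## 2 Preliminaries

### 2.1 Visibility and witnesses

Let $P$ be a simple orthogonal polygon. Its two *regions* are its closed interior and its closed exterior. Two points *see* each other if the segment between them lies in one region. A *guard set* is a set of vertices that together see every point of the plane.

A set of vertices is a *witness set* if it meets every guard set.

**Lemma 1.** *Let $w$ be a boundary point of $P$, and let $\Omega$ be one of the two regions. Any set that contains every vertex $v$ with $vw\subseteq\Omega$ is a witness set.*

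*Proof.* Take a sequence of interior points of $\Omega$ converging to $w$. In any guard set, some guard $v$ sees infinitely many of them, necessarily within $\Omega$. Since $\Omega$ is closed, $vw\subseteq\Omega$. ∎

### 2.2 Decomposition

Enclose $P$ strictly in an axis-parallel rectangle $R$ whose center is an interior point of $P$. Until the proof of Theorem 1, assume that no three of the $n+4$ vertices of $P$ and $R$ are collinear.

Every orthogonal polygon, with or without holes, can be partitioned by diagonals into convex quadrilaterals [4, 5]. Following [3], we partition both $P$ and the part of $R$ outside $P$. This gives a bipartite plane graph $Q$, whose vertex classes we call black and white. We call its bounded faces *cells*.

The cells are strictly convex, so two cells share at most two vertices. A *cover* is a set of vertices of $P$ that meets every cell. The vertices of a cover see all of $R$.

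No cell has two opposite corners of $R$, since it would then contain the center of $R$. The cells are therefore of three types:

- A *quad* has four vertices of $P$.
- A *triple* has one corner of $R$ and a path of three vertices of $P$.
- A *side cell* has one side of $R$ and two adjacent vertices of $P$. There are four side cells.

**Observation 1.** *Each vertex of $P$ is adjacent in $Q$ to at most one corner of $R$.*

To see this, suppose that $v$ is adjacent to two corners. They are opposite corners, because $Q$ is bipartite. The two edges split $R$ into two parts, one of which contains no vertex of $P$ except $v$. That part is a cell with two opposite corners, which is impossible.

Let $G$ be $Q$ with the corners of $R$ deleted. The graph $G$ is connected, and its bounded faces are exactly the quads.

### 2.3 Links and rings

Two edges of $G$ are *linked* if they are opposite edges of a quad, or if they are the two edges of $G$ on a triple. Thus a quad holds two links and a triple holds one. Every edge takes part in at most two links, so the links arrange the edges of $G$ into paths and cycles. On the quads, these are the straight dual walks that Zhang and He [10] used to study the colorings of [3].

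A *ring* is one of these cycles that has an odd number of links.

**Lemma 2.** *If a ring has $\ell$ links in quads and $t$ links in triples, then $t\ge1$ and $\ell/2+t\ge 3$.*

*Proof.* Walk around the ring, crossing its edges in turn, and watch the endpoint on the left. This endpoint changes class when we pass through a quad, and it keeps its class when we pass through a triple. So $\ell$ is even, and hence $t$ is odd.

It remains to exclude $t=1$ with $\ell\in\{0,2\}$. An edge is not linked to itself, so $\ell\ne0$. If $\ell=2$, the ring consists of the two edges $rc$ and $rc'$ of a triple and one further edge $pp'$. The two quads on $pp'$ then both contain $r$, $p$ and $p'$. But two cells cannot share three vertices. ∎

A ring *touches* a vertex of $P$ if that vertex lies on a cell holding one of the ring's links. The *contact graph* has a node for each ring, and two rings are adjacent if they touch a common vertex.

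## 3 Repairing colorings

We would like to color the vertices of $P$ so that every cell receives all three colors of $\mathbb Z_3$. Each color class is then a cover.

Suppose that the edges of $G$ are directed. Call a link *good* if exactly one of its edges is directed from black to white, and *bad* otherwise.

- In a quad, a link is good exactly when one of its edges runs clockwise around the quad and the other runs counterclockwise.
- In a triple, the link is good exactly when its edges form a directed path.

If all links are good, we obtain the desired coloring by letting the color increase by $1$ along each edge. Each ring, however, must contain a bad link. We repair the coloring by giving some vertices more than one color. Two rings in contact can share a repair.

**Lemma 3.** *Suppose that there are $k$ rings and that the contact graph has a matching of size $\nu$. Then there are three covers of total size at most $n+4+k-\nu$.*

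*Proof.* We select one link in each ring. In an unmatched ring, we select a link held by a triple, which exists by Lemma 2. For a matched pair, we choose a vertex $v$ that both rings touch. We then select a link of the first ring in a cell $F$ at $v$, and a link of the second ring in a cell $F'$ at $v$. Possibly $F=F'$.

The unselected links form paths and even cycles, so we can direct $G$ to make all of them good. The selected links are then bad. Reversing all edges of one ring preserves this.

For each matched pair, both selected links have an edge incident to $v$. Using reversals, we make such an edge of the first link run counterclockwise around $F$, and such an edge of the second link run clockwise around $F'$.

Next we assign a *jump* $\kappa(v,F)\in\mathbb Z_3$ to each angle of a cell $F$ at a vertex $v$ of $P$. All jumps start at zero. For each matched pair, we add $1$ to $\kappa(v,F)$ and subtract $1$ from $\kappa(v,F')$.

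Form a graph $G^*$ with a node $(v,e)$ for each vertex $v$ of $P$ and each edge $e$ of $Q$ at $v$. It has two kinds of edges, each with a prescribed color difference:

- If $e$ is an edge of $G$ directed from $u$ to $v$, join $(u,e)$ to $(v,e)$, with difference $1$.
- If $e'$ follows $e$ at $v$ in the counterclockwise traversal of a cell $F$, join $(v,e)$ to $(v,e')$, with difference $\kappa(v,F)$.

The graph $G^*$ is obtained from $G$ by expanding each vertex into a small cycle. It is connected and plane. Its bounded faces are these small cycles and one octagon for each quad.

The differences around a small cycle sum to zero by construction. Around an octagon, a good link contributes $0$, and a bad link together with its jump contributes $\pm(2+1)=0$. Hence the nodes of $G^*$ have a coloring by $\mathbb Z_3$ with all of the prescribed differences.

Give each vertex $v$ of $P$ the colors of its nodes. Let $j(v)$ count the matched pairs that chose $v$ and have $F\neq F'$. If $j(v)=0$, then $v$ has one color. If $j(v)=1$, it has two. If $j(v)\ge2$, we give it all three. In each case $v$ has at most $1+j(v)$ colors.

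We now check the cells.

**Case 1: a quad or triple with no bad link.** It has no nonzero jump, and its boundary contains a directed path of two edges. So it has all three colors.

**Case 2: a cell $F$ or $F'$ of a matched pair with $F\ne F'$.** If $j(v)\ge2$, then $v$ alone has all three colors. Otherwise, the jump at $v$ and an edge of the selected link are consecutive steps around the cell. Their differences are both $+1$ or both $-1$, so all three colors appear.

**Case 3: any other cell.** This is a side cell, the selected triple of an unmatched ring, or a cell $F=F'$ of a matched pair. It contains an edge of $G$, so it has at least two colors. If a color is missing, we add it to one of the cell's vertices in $P$.

Each color class is now a cover. Beyond one color per vertex, we have used at most one color per side cell, one per matched pair, and one per unmatched ring. The total is at most $n+4+\nu+(k-2\nu)$. ∎

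## 4 Upper bound

To bound $k-\nu$, we show that rings occupy many vertices.

**Lemma 4.** *If $k\ge1$ rings induce a connected subgraph of the contact graph, then together they touch at least $3k+3$ vertices.*

*Proof.* Let $K$ be the set of cells holding links of these rings, and suppose that it consists of $q$ quads and $t$ triples. Let $H$ be the subgraph of $G$ formed by the boundaries of these cells. It is connected, and its vertices are exactly the touched vertices. Call a side of an edge of $H$ *free* if the cell on that side is not in $K$. Let $f$ be the number of free sides.

First we show that $f>0$. Suppose not, and let $v$ be a vertex of $H$. By Observation 1, we can reach every cell at $v$ from any other by crossing only edges of $G$ at $v$. So every cell at $v$ is in $K$. As $G$ is connected, it follows that every cell is in $K$. This is impossible, because side cells hold no links.

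An edge with a free side belongs to none of our rings. It therefore lies on a quad of $K$ in which our rings use only one of the two links. So our rings have fewer than $2q$ links in quads. Summing Lemma 2 over them gives $q+t>3k$, that is,

$$q+t\ge 3k+1.$$

Let $h$ be the number of bounded faces of $H$ other than the quads of $K$. The triples lie in the unbounded face of $H$, so each of these $h$ faces is bounded entirely by free sides. Since $H$ is bipartite, $h\le f/4$.

Counting sides gives $2|E(H)|=4q+2t+f$. By Euler's formula,

$$|V(H)|=1+|E(H)|-q-h\ \ge\ q+t+1+\frac f4 .$$

Since $f>0$, we obtain $|V(H)|\ge q+t+2\ge 3k+3$. ∎

**Theorem 1.** *Every orthogonal polygon with $n$ vertices has a guard set of size at most $\lfloor (7n+24)/18\rfloor$.*

*Proof.* First let $P$ and $R$ be as in Section 2.2. Let $k$ be the number of rings, and let $\nu$ be the size of a maximum matching in the contact graph. By the Tutte–Berge formula [1], there is a set $S$ of nodes whose removal leaves components of sizes $k_1,k_2,\ldots$ with

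$$\nu=|S|+\sum_i\lfloor k_i/2\rfloor .$$

Different components touch disjoint sets of vertices, so Lemma 4 gives $\sum_i(3k_i+3)\le n$. Therefore

$$k-\nu=\sum_i\lceil k_i/2\rceil\le\sum_i\frac{k_i+1}{2}\le\frac n6 .$$

By Lemma 3, some cover has at most $(n+4+n/6)/3=(7n+24)/18$ vertices. These vertices see all of $R$.

Now let $P$ be arbitrary. By moving edges slightly, choose orthogonal polygons $P_i$ converging to $P$ and rectangles $R_i$ exhausting the plane, with each pair as in Section 2.2. Pass to a subsequence in which the covers use the same vertex indices.

A point off the boundary of $P$ is seen from a vertex with one fixed index for infinitely many $i$. The limiting segment lies in one region of $P$. So the corresponding vertices of $P$ see every point off the boundary. Since the regions are closed, they see the boundary as well. ∎

## 5 Lower bound

Our polygons are inverted pyramids with thin horizontal *needles* attached. Without the needles they are orthoconvex, like the examples of Hoffmann and Kriegel [3], and the count below gives their ratio $5/16$. Each needle adds six vertices and raises the count by two guards. We control the lines of sight with super-exponentially growing edge lengths, a device also used in Shermer's lower bound for beacon routing [8].

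### 5.1 The polygons

Fix $m\ge1$ and $N\ge 8m$. For $0\le j\le N$, let

$$s_j=5^{-3^{N-j}},\qquad\text{so that}\qquad s_{j-1}=s_j^3\le s_j/25 .$$

Each of the *levels* $1,\ldots,N$ is either left or right. The first $8m$ levels repeat the pattern left, right, right, left. Any further levels are right. The left levels $1,9,\ldots,8m-7$ are *needle levels*, and all other levels are *ordinary*.

Begin with the bottom edge from $(-s_0,s_0)$ to $(s_0,s_0)$, whose endpoints form level $0$. Grow a left chain and a right chain from these endpoints, taking the levels in order.

- At an ordinary level $j$, extend the chain on that side vertically to height $s_j$. Then extend it horizontally outward to the *step corner* $(\pm s_j,s_j)$.
- At a needle level $j$, write $s=s_j$ and $\delta=s^3$. Extend the left chain vertically to a vertex $a_0$ at height $2s$. Then continue through $b_1,a_1,b_2,a_2,b_3,a_3,p$, where
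$$b_i=\bigl(-2s-(i-1)\delta,\ 2s+(i-1)\delta\bigr),\qquad a_i=b_i+(0,\delta),\qquad p=(-s,\ 2s+3\delta).$$

Finally, extend both chains vertically to height $1$ and join them.

The result is a $y$-monotone orthogonal polygon $P$ with $2N+6m+4$ vertices. The vertices of level $j$ satisfy $|x|<3s_j$ and $s_j\le y<3s_j$. The vertical edge leaving level $j$ has $|x|=s_j$.

```
                                          z'
  a'                                      |
  |                                       |
  c---------------------q                 |
                        |           t-----e
                        |           |
                        |      z----d
      a3----------------p      |
      |                        |
      b3--a2                   |
          |                    |
          b2--a1               |
              |                |
              b1-----------a   |
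                           |   |
```

*Figure 1. A needle level and the next three levels, not to scale. The interior lies between the two chains, and $a=a_0$.*

### 5.2 Witness sets

We begin with the interior. The *opposite vertex* of a level $j\ge1$ is the first vertex of the other chain that lies above level $j$.

**Lemma 5.** *Let $w$ be a point of height at most $3s_j$ on the vertical edge leaving level $j$. Within the interior region, $w$ sees no vertex of the other chain that comes after the opposite vertex of level $j$.*

*Proof.* If the opposite vertex is on the top edge, there is nothing to prove. Otherwise it belongs to a level $k>j$. It is the upper end of a vertical edge that leaves a level $i<j$. This edge has $|x|=s_i$, starts below height $s_j$, and ends at height at least $s_k$.

A later vertex $v$ of that chain has $|x|\ge s_k$ and height between $s_k$ and $1$. So the segment $wv$ reaches the line of the edge within a fraction $2s_j/s_k$ of its length. Its height there is more than $s_j$ and at most

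$$3s_j+2s_j/s_k\ \le\ 3s_k^3+2s_k^2\ <\ s_k .$$

The segment therefore crosses the edge. ∎

**Lemma 6.** *A step corner, its two neighbors, and the opposite vertex of its level form a witness set.*

*Proof.* Suppose that the corner is $(-s_j,s_j)$; a right corner is handled in the same way. Within the interior region it sees only points with $x\ge -s_j$ and $y\ge s_j$. This quadrant contains no vertex of a lower level, and no other vertex of the left chain except the corner's two neighbors. Now apply Lemmas 5 and 1. ∎

**Lemma 7.** *At a needle level, let $q$ be the vertex after $p$, and let $z$ be the opposite vertex. Then $\{a_0,p,q,z\}$ is a witness set, and so is $\{a_{i-1},b_i,a_i,p\}$ for $i=1,2,3$.*

*Proof.* The point $w=(-s,3s)$ lies inside the edge $pq$. Within the interior region it sees only points with $x\ge-s$. By Lemma 5, it remains to exclude the vertices of lower levels.

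Such a vertex has $|x|<3s^3$ and $0<y<3s^3$. The segment from $w$ to it reaches height $2s$ before its midpoint. At that point,

$$-s<x<-s/2+3s^3/2<-s^3 .$$

Since $a_0$ has $x\ge -s^3$, the segment crosses the edge $a_0b_1$. Lemma 1 now gives the first witness set.

Within the interior region, $b_i$ sees only points of the closed quadrant above it and to its right. The other vertices in this quadrant are $a_{i-1}$, $a_i$, $p$, and vertices of height at least $25s$.

A segment from $b_i$ to one of these higher vertices rises by more than $22s$ and moves right by less than $2$. On reaching the height of $p$, it has moved right by less than $6\delta/(22s)<s$. So it leaves $P$ through the edge $a_3p$, and Lemma 1 applies again. ∎

We now turn to the exterior. The polygon lies in the wedge $y\ge|x|$. Call a vertex *outer* if it is on the boundary of this wedge. The outer vertices are the two bottom vertices, the step corners, and the vertices $b_1,b_2,b_3$ of each needle.

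**Lemma 8.** *If two consecutive outer vertices of a chain have exactly one vertex between them, these three vertices form a witness set. At a needle, if $q$ and $c$ are the two vertices after $p$, then $\{b_3,a_3,c\}$ and $\{a_3,p,q,c\}$ are witness sets.*

*Proof.* The part of a chain between two consecutive outer vertices, together with the segment joining them, bounds a *pocket* of the exterior. Let $w$ be a point of this part of the chain other than its ends.

A segment from $w$ to a vertex of $P$ lies in the open wedge, except possibly at its far end. If it also lies in the exterior region, it cannot leave the pocket. So, within that region, $w$ sees only vertices of its own pocket. With Lemma 1, this proves the first statement.

For the second statement, consider the pocket with vertices $b_3,a_3,p,q,c$. The midpoint of $b_3a_3$ sees no point to its right within the exterior region, which excludes $p$ and $q$. The vertex $q$ does not see $b_3$, because $qb_3$ crosses the edge $a_3p$. Apply Lemma 1 to these two points. ∎

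### 5.3 Counting guards

Fix a guard set. Divide the first $8m$ levels into $2m$ *blocks* of four levels each, numbered upward from $1$. The odd blocks have needles. We call the even blocks *plain*.

In each block, take on each chain the path from the block's first vertex to the first vertex above the block. We name these paths as follows.

| Block | Direction of reading | Left path | Right path |
|---|---|---|---|
| Needle | upward | $a,\ b_1,a_1,b_2,a_2,b_3,a_3,p,\ q,\ c,\ a'$ | $z,d,t,e,z'$ |
| Plain | downward | $a,\ b,\ q,\ c,\ a'$ | $z,d,t,e,z'$ |

In a needle block we also write $b=b_1$; see Figure 1.

The pairs $\{a,z\}$ and $\{a',z'\}$ are *junctions*. Number them $J_0,\ldots,J_{2m}$ from the bottom. An even junction is $\{a,z\}$ for each block next to it, and an odd junction is $\{a',z'\}$ for both of its blocks. The remaining vertices of the two paths form the *left part* and the *right part* of the block. All parts and junctions are pairwise disjoint.

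By Lemmas 6 and 8, every block has the witness sets

$$\{d,t,e\},\qquad \{z,d,t,q\},\qquad \{q,c,a',z'\}. \tag{1}$$

A plain block also has the witness set $\{b,q,c\}$. In addition, each vertex of $J_0,\ldots,J_{2m-1}$ forms a witness set with its two neighbors.

The next lemma contains all that we need to know about needles. Every set used in its proof is a witness set by Lemma 7 or 8.

**Lemma 9.** *Let $\lambda$ be the number of guards in the left part of a needle block. Then $\lambda\ge2$, and the following hold.*

1. *If $\lambda=2$, then $a$ is a guard, and $q$ and $c$ are not.*
2. *If $\lambda=3$, $b$ is a guard, and $a$ and $z$ are not, then $q$ and $c$ are not guards.*

*Proof.* The sets $\{b_1,a_1,b_2\}$ and $\{b_3,a_3,c\}$ are disjoint, so $\lambda\ge2$.

Suppose that $\lambda=2$. Then each of these two sets has one guard, and $a_2,p,q$ are not guards. The guard in $\{b_3,a_3,c\}$ must meet both $\{a_2,b_3,a_3,p\}$ and $\{a_3,p,q,c\}$, so it is $a_3$. The other guard must meet $\{b_2,a_2,b_3\}$, so it is $b_2$. Now $\{a,b_1,a_1,p\}$ forces $a$ to be a guard.

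Under the hypotheses of the second statement, one guard is $b_1$. The set $\{a,p,q,z\}$ shows that a second guard is $p$ or $q$. The third must meet both $\{b_2,a_2,b_3\}$ and $\{b_3,a_3,c\}$, so it is $b_3$. Then $\{a_1,b_2,a_2,p\}$ forces the second guard to be $p$. ∎

Give each block one unit of charge for each guard in its two parts. Give each junction one unit for each guard in it. Also give $J_0$ one unit if the bottom left vertex is a guard. No guard is counted twice. Then move charge by three rules.

- **Rule 1.** An odd junction gives one unit to each adjacent block in which none of $q,c,e$ is a guard.
- **Rule 2.** An even junction in which neither $a$ nor $z$ is a guard takes one unit from each adjacent block in which $b$ is a guard.
- **Rule 3.** An even junction in which both $a$ and $z$ are guards gives one unit to the needle block directly above it, if there is one.

**Lemma 10.** *After these transfers, no junction has negative charge, and each of $J_0,J_2,\ldots,J_{2m-2}$ has charge at least $1$.*

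*Proof.* If an odd junction gives a unit to a block, then it contains a guard, by the set $\{q,c,a',z'\}$. If it gives to both blocks, then no neighbor of $a'$ or $z'$ is a guard, so both $a'$ and $z'$ are guards.

An even junction that contains a guard keeps at least one unit. One that contains no guard gives nothing away. In that case, unless the junction is $J_{2m}$, a neighbor of $a$ is a guard. This neighbor is either the bottom left vertex or the vertex $b$ of an adjacent block. Either way, the junction gets a unit. ∎

**Lemma 11.** *After the transfers, each plain block has charge at least $2$, and each needle block has charge at least $4$.*

*Proof.* Let $\lambda$ be the number of guards in the left part. Let $\rho$ be the number of guards in the right part, plus the charge received by Rule 1. By (1), $\rho\ge1$. Moreover,

$$\text{if none of } q,c,z \text{ is a guard, then } \rho\ge2. \tag{2}$$

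Indeed, the set $\{z,d,t,q\}$ then puts a guard at $d$ or $t$, and either $e$ is a guard too or Rule 1 applies.

Say that the block *pays* if it loses a unit by Rule 2. This happens exactly when $b$ is a guard and $a$ and $z$ are not.

**Case 1: the block is plain.** The set $\{b,q,c\}$ gives $\lambda\ge1$. We are done unless $\lambda=1$ and the block pays. In that case $b$ is the only guard in the left part, so (2) applies. The charge is at least $1+2-1=2$.

**Case 2: the block has a needle and $\lambda=2$.** By Lemma 9, $a$ is a guard and $q$ and $c$ are not. So the block does not pay. If $z$ is a guard, Rule 3 brings the charge to at least $2+1+1=4$. Otherwise (2) gives a charge of at least $2+2=4$.

**Case 3: the block has a needle and $\lambda\ge3$.** We are done unless $\lambda=3$ and the block pays. In that case Lemma 9 shows that (2) applies. The charge is at least $3+2-1=4$. ∎

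**Theorem 2.** *For every even $n\ge26$, there is a $y$-monotone orthogonal polygon with $n$ vertices in which every guard set has size at least $7\lfloor (n-4)/22\rfloor$.*

*Proof.* Take $m=\lfloor (n-4)/22\rfloor$ and $N=(n-4-6m)/2$. Then $N\ge8m$, and the polygon has $n$ vertices. By Lemmas 10 and 11, the total charge is at least $m+2m+4m=7m$. The total charge is at most the number of guards. ∎

Since $7/22-5/16=1/176>0$, the conjecture of Hoffmann and Kriegel is false.

**Corollary 1.** *There is no constant $C$ such that every orthogonal polygon with $n$ vertices has a guard set of size at most $5n/16+C$.*

## 6 Concluding remarks

The worst-case ratio of guards to vertices in orthogonal prison yards is asymptotically between $7/22\approx0.318$ and $7/18\approx0.389$. We have not determined its exact value. When the decomposition has no rings, Lemma 3 gives a cover of size at most $(n+4)/3$. It remains open whether $n/3+O(1)$ guards suffice in general.

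## References

1. C. Berge. Sur le couplage maximum d'un graphe. *C. R. Acad. Sci. Paris*, 247:258–259, 1958.
2. Z. Füredi and D. J. Kleitman. The prison yard problem. *Combinatorica*, 14:287–300, 1994.
3. F. Hoffmann and K. Kriegel. A graph-coloring result and its consequences for polygon-guarding problems. *SIAM J. Discrete Math.*, 9:210–224, 1996. Also Report B 93-08, Freie Universität Berlin, 1993.
4. J. Kahn, M. Klawe, and D. Kleitman. Traditional galleries require fewer watchmen. *SIAM J. Algebraic Discrete Methods*, 4:194–206, 1983.
5. A. Lubiw. Decomposing polygonal regions into convex quadrilaterals. In *Proc. 1st ACM Symposium on Computational Geometry*, pages 97–106, 1985.
6. T. S. Michael and V. Pinciu. Guarding orthogonal prison yards: an upper bound. *Congressus Numerantium*, 211, 2012.
7. J. O'Rourke. *Art Gallery Theorems and Algorithms*. Oxford University Press, 1987.
8. T. C. Shermer. A combinatorial bound for beacon-based routing in orthogonal polygons. arXiv:1507.03509, 2015.
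9. J. Urrutia. Art gallery and illumination problems. In *Handbook of Computational Geometry*, pages 973–1027. North-Holland, 2000.
10. H. Zhang and X. He. On even triangulations of 2-connected embedded graphs. *SIAM J. Comput.*, 34:683–696, 2005.
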